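\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fO}{\mathfrak O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

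\title[Supersingular abelian varieties]{On supersingular abelian varieties of arbitrary dimension over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count unpolarized supersingular abelian varieties of arbitrary dimension $d$ over a finite field $\F_q$, $q=p^a$. For fixed $q$, the number of geometric isomorphism classes that can be defined over $\F_q$ is $q^{d^2/2-\Theta(d^{3/2})}$. Almost all of them have $a$-number at least a constant times $\sqrt d$, and they form a vanishing proportion of the classes with field of moduli in $\F_q$. For fixed $p$ and $d$, we give an asymptotic formula for the number of $\F_q$-isomorphism classes, whose leading coefficient depends on $a$ only through its parity. Both results rest on an exact mass formula valid for all $d$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $q=p^a$, and $k$ an algebraic closure of $\F_q$. An abelian variety over a subfield of $k$ is \emph{supersingular} (resp.\ \emph{superspecial}) if over $k$ it is isogenous (resp.\ isomorphic) to a product of supersingular elliptic curves. We write $S_d(\F_q)\supset\Sp_d(\F_q)$ for the sets of $\F_q$-isomorphism classes of these two kinds of varieties in dimension $d$. Our aim is to count supersingular varieties in every dimension, with no polarization and no condition on the $a$-number.

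The case $d=1$ goes back to Deuring and Waterhouse \cite{Wat}. Xue, Yang and Yu \cite{XYY} computed $|\Sp_2(\F_q)|$ for odd $a$, as a step toward the supersingular problem, and showed that $|\Sp_d(\F_q)|$ depends on $a$ only through its parity. Xue and Yu \cite{XY} then found the size of the whole isogeny class of surfaces with Weil number $\sqrt q$. We know of no published count of all supersingular varieties in any dimension $d\ge3$. The two problems differ in nature. For $d\ge2$ there is a single superspecial variety over $k$, whereas the supersingular ones move in families of dimension $d(d-1)/2$; see \cite{Li,Vie}.

The counting method is as follows. A supersingular variety $X$ receives a canonical \emph{minimal isogeny} $Y\to X$ from a superspecial variety $Y$, which we call its \emph{cover}. We first count the minimal isogenies out of a given $Y$ exactly, and then study the orbits of the automorphism group on them.

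Our first main result concerns a fixed field. Let $\cD_d(q)$ be the set of $k$-isomorphism classes of $d$-dimensional supersingular abelian varieties that have a model over $\F_q$. Thus $\cD_1(q)$ is the set of supersingular $j$-invariants in $\F_q$.

\begin{thm}\label{thm:A}
For every prime power $q$ there is a constant $c=c(q)>0$ with the following properties.
\begin{enumerate}
\item For all sufficiently large $d$,
\[ q^{\,d^2/2-4d^{3/2}}\le|\cD_d(q)|\le q^{\,d^2/2-c\,d^{3/2}}. \]
\item Outside a proportion of $\cD_d(q)$ tending to $0$ as $d\to\infty$, the $a$-number is at least $c\sqrt d$, and the minimal isogeny has degree $p^n$ with $c\,d^{3/2}\le n\le c^{-1}d^{3/2}$.
\end{enumerate}
\end{thm}

For the number of \emph{all} $d$-dimensional abelian varieties over $\F_p$, Lipnowski and Tsimerman \cite{LT} proved the upper bound $p^{O(d^2)}$, and Lee \cite{Lee} the lower bound $p^{(1/2+o(1))d^2}$. By Theorem~\ref{thm:A} the supersingular varieties alone reach Lee's bound, over every finite field, even when twists are identified.

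The dimension of the moduli suggests about $q^{d(d-1)/2}$ classes, most of small $a$-number. Theorem~\ref{thm:A} shows that both predictions fail. The dimension does predict the size of the set $\cF_d(q)\supset\cD_d(q)$ of supersingular classes $X$ over $k$ with $X^{(q)}\simeq X$.

\begin{cor}\label{cor:B}
We have $|\cF_d(q)|=q^{\,d^2/2+O(d)}$. Hence, for fixed $q$ and $d\to\infty$, the proportion of supersingular abelian varieties with field of moduli in $\F_q$ that can be defined over $\F_q$ is $\exp(-\Theta(d^{3/2}))$.
\end{cor}

Our second main result concerns a fixed dimension. For $Y\in\Sp_d(\F_q)$, the group $\Aut(Y)$ permutes the kernels of the minimal isogenies from $Y\otimes k$ onto varieties of $a$-number one. Let $w(Y)$ be the order of the resulting permutation group, which is finite.

\begin{thm}\label{thm:C}
Let $d\ge2$. Then
\[ |S_d(\F_q)|=\kappa\,q^{d(d-1)/2}+O_{p,d}\bigl(q^{d(d-1)/2-1}\bigr),\qquad
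\kappa=\sum_{Y\in\Sp_d(\F_q)}\frac1{w(Y)}. \]
The positive rational number $\kappa$ depends only on $p$, $d$ and the parity of $a$. The varieties of $a$-number greater than one contribute only to the error term.
\end{thm}

The key ingredient of both theorems is an exact formula. If $Y$ is superspecial with Dieudonn\'e module $\Lambda$, then $\tau=p^{-1}F^2$ acts on the $d$-dimensional space $E=\Lambda/V\Lambda$. A flag $M_0\subsetneq\dots\subsetneq M_l=E$ is called \emph{admissible} if $\tau M_i\subset M_{i+1}$ for all $i<l$ and $M_0$ lies in no proper $\tau$-stable subspace. Its \emph{type} is the composition $\lambda=(\lambda_0,\dots,\lambda_l)$ of $d$ with $\lambda_i=\dim M_i/M_{i-1}$, where $M_{-1}=0$. Put
\[ \deg\lambda=\sum_i i\lambda_i,\qquad \|\lambda\|^2=\sum_i\lambda_i^2,\qquad b(\lambda)=\sum_{j\ge i+2}\lambda_i\lambda_j. \]

\begin{thm}\label{thm:D}
Let $Y$ be a superspecial abelian variety over $\F_q$, and $f_\lambda(Y)$ the number of admissible flags of type $\lambda$. For every $n\ge0$,
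\[ \sum_X\,[\Aut(Y):\Aut(X)]=\sum_{\deg\lambda=n}q^{b(\lambda)}f_\lambda(Y), \]
where $X$ runs through the members of $S_d(\F_q)$ with cover $Y$ and minimal isogeny of degree $p^n$.
\end{thm}

In particular the left side sees only the finite object $(E,\tau)$. This lets us replace the Frobenius endomorphism of $Y$ by a random $p$-adic element, which need not come from an abelian variety, and compute on average. The exponent $3/2$ then comes from two competing losses, of size about $\|\lambda\|^2$ and $\deg\lambda$. We do not determine the coefficient of $d^{3/2}$, and for $|S_d(\F_q)|$ with $d\to\infty$ we obtain only the lower bound of Theorem~\ref{thm:A}.

Several of the tools are known. Minimal isogenies are taken from \cite{Li} and \cite[Section 1.8]{LO}. The type is an analogue of the semimodules of de Jong--Oort \cite{dJO} and Viehmann \cite{Vie}. The successive approximation behind Theorem~\ref{thm:D} is modelled on the argument of Goresky, Kottwitz and MacPherson \cite{GKM} for affine Springer fibers. Point counts on basic strata, closely related to the averages in Section~\ref{sec:avg}, were expressed through lattice paths by Kret \cite{Kret}.

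Section~\ref{sec:par} translates the problem into one about lattices, and Section~\ref{sec:mass} proves the mass formula. Theorem~\ref{thm:C} is deduced in Section~\ref{sec:field}, and Theorem~\ref{thm:A} and Corollary~\ref{cor:B} in Section~\ref{sec:dim}. The estimates on $p$-adic orders needed there are collected in Section~\ref{sec:arith}.

\section{Parameterization of supersingular abelian varieties}\label{sec:par}

\subsection{Minimal isogenies}
Let $K$ be $\F_q$ or $k$, and $\sigma$ the Frobenius of $W(K)$. We use contravariant Dieudonn\'e modules. On a supersingular isocrystal the operator
\[ \tau=V^{-1}F=p^{-1}F^2 \]
is $\sigma^2$-linear of slope zero and commutes with $F$ and $V$. A Dieudonn\'e lattice $\Lambda$ is superspecial exactly when $\tau\Lambda=\Lambda$. For such a $\Lambda$, let $\cX(\Lambda)$ be the set of Dieudonn\'e sublattices $M$ with $\sum_{i\ge0}\tau^iM=\Lambda$. If $\Lambda$ is the module of $Y$, we also write $\cX(Y)$. Each $M\in\cX(Y)$ is the module of a quotient $Y_M$ of $Y$ by a subgroup scheme of order $p^{\len(\Lambda/M)}$.

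\begin{lem}\label{lem:min}
The map $M\mapsto Y_M$ identifies $\coprod_Y\cX(Y)/\Aut(Y)$ with the set of isomorphism classes of supersingular abelian varieties over $K$. Here $Y$ runs through the superspecial classes over $K$. The stabilizer of $M$ is $\Aut(Y_M)$.
\end{lem}

\begin{proof}
Let $X$ be supersingular with module $M$. As $\tau$ has slope zero, $\Lambda=\sum_{i\ge0}\tau^iM$ is a lattice and $\tau\Lambda=\Lambda$. The inclusion $M\subset\Lambda$ defines the minimal isogeny $Y\to X$. Since $\Lambda$ is canonical, an isomorphism $X\simeq X'$ induces a quasi-isogeny of the covers which identifies their Dieudonn\'e and Tate modules, that is, an isomorphism. Conversely, an isomorphism of covers matching the two sublattices descends to the quotients.
\end{proof}

\subsection{The flag of a lattice}
Let $M\subset\Lambda$ be a Dieudonn\'e sublattice. For $i\ge0$ let $M_i$ be the image of $V^{-i}M\cap\Lambda$ in $E=\Lambda/V\Lambda$. Stability under $V$ and under $F=V\tau$ gives $M_i+\tau M_i\subset M_{i+1}$. By Nakayama's lemma, $M\in\cX(\Lambda)$ if and only if $M_0$ generates $E$ under $\tau$. In that case the $M_i$ increase strictly until they reach $E$, so they form an admissible flag. Its type $\lambda=(\lambda_0,\dots,\lambda_l)$ is called the type of $M$. There are $2^{d-1}$ types. We always extend flags by $M_i=E$ for $i\ge l$, and write $c_i=\dim M_i$. Then
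\[ V^l\Lambda\subset M,\qquad \len(\Lambda/M)=\sum_{i\ge0}(d-c_i)=\deg\lambda. \]

We have $c_i\le\sqrt{i+1}\,\|\lambda\|$ by the Cauchy--Schwarz inequality. Given $h>0$, this is at most $h/2$ when $i+1\le h^2/(4\|\lambda\|^2)$. With $x_+=\max(x,0)$, we get
\begin{equation}\label{eq:cs}
\sum_{i\ge i_0}(h-c_i)_+\ge\frac{h^3}{8\|\lambda\|^2}-\frac{(i_0+1)h}2\qquad(i_0\ge0).
\end{equation}
The case $h=d$, $i_0=0$ gives
\begin{equation}\label{eq:trade}
\deg\lambda\ge\frac{d^3}{8\|\lambda\|^2}-\frac d2,\qquad
\|\lambda\|^2+\deg\lambda\ge\frac{d^{3/2}}{\sqrt2}-\frac d2 .
\end{equation}

\subsection{Forms over finite fields}\label{sec:forms}
Let $d\ge2$. By the theorem of Deligne, Ogus and Shioda \cite[Section 1.6]{LO}, all superspecial varieties of dimension $d$ over $k$ are isomorphic. Fix one, say $Y_0$. Except in Sections \ref{sec:surj} and \ref{sec:count}, the letter $\Lambda$ will from now on denote its Dieudonn\'e module. Put $W=W(k)$, $L=W[1/p]$, $N=\Lambda\otimes L$ and $\cX=\cX(\Lambda)$, and let $\cX_\lambda\subset\cX$ consist of the lattices of type $\lambda$.

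The ring $\fO=\End(\Lambda)$ is the ring of $d\times d$ matrices over the maximal order of the quaternion division algebra over $\Q_p$, and $\fO\otimes L=\End_L(N)$. Put
\begin{gather*}
G=\fO^\times,\qquad U_n=\{g\in G:(g-1)\Lambda\subset V^n\Lambda\},\\
G_a=\{\pi\in\fO:\pi\Lambda=V^a\Lambda\}.
\end{gather*}
Then $G/U_1=\Aut(E,\tau)\simeq\GL_d(\F_{p^2})$. The set $G_a$ is a coset of $G$ that normalizes $\fO$, and we give it the invariant probability measure. A lattice containing $V^n\Lambda$ is fixed by $U_n$, so the $G$-orbits in $\cX$ are finite. Let $\Gamma\subset G$ be the closure of the image of $\Aut(Y_0)$. By Lemma~\ref{lem:min}, the set $\cX/\Gamma$ classifies the supersingular varieties of dimension $d$ over $k$.

\begin{lem}\label{lem:sa}
Each $G$-orbit in $\cX$ consists of at most $4d$ orbits of $\Gamma$.
\end{lem}

\begin{proof}
As $d\ge2$, strong approximation \cite[Theorem 7.12]{PR} shows that $\Gamma$ contains the kernel of the reduced norm $G\to\Z_p^\times$. The scalars $\Z_p^\times$ fix every lattice, and $[\Z_p^\times:(\Z_p^\times)^{2d}]\le4d$.
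\end{proof}

For $\pi\in G_a$, the map $\varphi_\pi=\pi^{-1}F^a$ is a $\sigma^a$-linear automorphism of $\Lambda$ commuting with $F$ and $V$. Its fixed points form a superspecial Dieudonn\'e module $\Lambda_\pi$ over $\F_q$, with $\Lambda_\pi\otimes W=\Lambda$ and $F^a=\pi$ on $\Lambda_\pi$. By descent, $\cX(\Lambda_\pi)$ is identified with
\[ \cX^\pi=\{M\in\cX:\varphi_\pi M=M\}=\{M\in\cX:F^aM=\pi M\}. \]
We put $\cX^\pi_\lambda=\cX^\pi\cap\cX_\lambda$. If $Y\in\Sp_d(\F_q)$ and we choose $Y\otimes k\simeq Y_0$, then the Frobenius endomorphism of $Y$ is an element $\pi\in G_a$ with $\cX(Y)=\cX^\pi$. Such a $\pi$ is semisimple, its characteristic polynomial lies in $\Z[t]$, and its eigenvalues are $\sqrt q$ times roots of unity.

\section{The mass formula}\label{sec:mass}

\subsection{A surjectivity lemma}\label{sec:surj}
Here and in Section~\ref{sec:count}, $\Lambda$ is any superspecial Dieudonn\'e module of rank $2d$ over $\F_q$. Fix an admissible flag $M_\bullet$ of type $\lambda$ in $E=\Lambda/V\Lambda$. Choose a basis $e_1,\dots,e_d$ of $E$ and integers $i(s)\ge0$ such that $M_i$ is spanned by the $e_s$ with $i(s)\le i$. For $n\ge1$ put
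\[ Q_n=\bigoplus_{s=1}^dE/M_{i(s)+n}. \]
Then $Q_n=0$ for large $n$, and $|Q_1|=q^{b(\lambda)}$.

\begin{lem}\label{lem:surj}
The additive map $B\mapsto\bigl((\tau B-B\tau)e_s\bigr)_s$, from the $\sigma^n$-linear endomorphisms of $E$ to $Q_{n+1}$, is surjective.
\end{lem}

\begin{proof}
Let $\Tr$ be the trace from $\F_q$ to $\F_p$. An $\F_p$-linear form on $Q_{n+1}$ can be written as $(z_s)\mapsto\Tr\sum_s\xi_s(z_s)$, where the $\xi_s$ are $\F_q$-linear forms on $E$, all vanishing on $M_0$. Define a $\sigma^{-n-2}$-linear map $R$ by $R(v)=\sum_s\sigma^{-n-2}(\xi_s(v))\,e_s$. For every $\sigma^{n+2}$-linear $C$ we have $\sum_s\xi_s(Ce_s)=\tr(CR)$. If the form kills the image, then for all $B$
\[ 0=\Tr\tr(\tau BR-B\tau R)=\Tr\tr\bigl(B(R\tau-\tau R)\bigr), \]
because conjugation by $\tau$ changes a trace only by a power of $\sigma$. Hence $R\tau=\tau R$. So $\ker R$ is a $\tau$-stable subspace containing $M_0$, which forces $R=0$. Thus the form is zero.
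\end{proof}

\subsection{Lattices with a given flag}\label{sec:count}

\begin{prop}\label{prop:count}
Exactly $q^{b(\lambda)}$ lattices $M\in\cX(\Lambda)$ have flag $M_\bullet$.
\end{prop}

\begin{proof}
The lifts $x=(x_1,\dots,x_d)\in\Lambda^d$ of $(e_s)$ form a coset of $(V\Lambda)^d$, to which we give the invariant probability measure. Given $x$, each $y\in\Lambda$ has a unique expansion
\[ y=\sum_{n\ge0}V^n\sum_t[\alpha_{n,t}]\,x_t,\qquad\alpha_{n,t}\in\F_q, \]
where $[\,\cdot\,]$ is the Teichm\"uller lift. We call $y^{(n)}=\sum_t\alpha_{n,t}e_t\in E$ the $n$-th digit of $y$. Put $m_s=V^{i(s)}x_s$, and consider the set
\[ M(x)=\{y:y^{(n)}\in M_n\text{ for all }n\}=\Bigl\{\sum_{n,t}V^n[\beta_{n,t}]\,m_t:\beta_{n,t}\in\F_q\Bigr\}. \]
Call $x$ \emph{good} if $Fm_s\in M(x)$ for all $s$. As $Fm_s=V^{i(s)+1}\tau x_s$, this means that
\begin{equation}\label{eq:good}
(\tau x_s)^{(n)}\in M_{i(s)+n+1}\quad\text{for all $s$}
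\end{equation}
and all $n\ge0$. We compute the measure of the set of good lifts in two ways.

Suppose that $x$ is good, and let $M$ be the Dieudonn\'e submodule generated by the $m_s$. It contains $M(x)$. The span of the $m_s$ in $M/VM$ is $F$-stable, so it is all of $M/VM$. Iterating, we get $M=M(x)$. This is a lattice with flag $M_\bullet$.

Conversely, let $M$ have flag $M_\bullet$. The lifts $x$ with all $m_s\in M$ form a coset of $\prod_s(V^{-i(s)}M\cap V\Lambda)$, which has measure $\prod_{n\ge1}|Q_n|^{-1}$. For such an $x$ we have $M(x)\subset M$. Subtracting the digits of an element of $M$ one at a time gives $M=M(x)$, so $x$ is good. Therefore, if $\nu$ lattices have flag $M_\bullet$, the good lifts have measure $\nu\prod_{n\ge1}|Q_n|^{-1}$.

On the other hand, condition \eqref{eq:good} for a given $n$ depends only on $x$ modulo $V^{n+1}$, and it holds for $n=0$ because $\tau M_i\subset M_{i+1}$. Let $n\ge1$, and replace $x_s$ by $x_s+V^ny_s$. Let $B$ be the $\sigma^n$-linear map sending $e_s$ to the class of $y_s$, and write $\tau e_s=\sum_t\alpha_te_t$. The element $\tau x_s$ changes by $V^n\tau y_s$. Its old expansion, evaluated at the new lift, changes by
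\[ \sum_t[\alpha_t]V^ny_t=V^n\sum_t[\sigma^n\alpha_t]\,y_t \]
modulo $V^{n+1}$. So the digits of $\tau x_s$ below the $n$-th are unchanged, and the $n$-th changes by $(\tau B-B\tau)e_s$. By Lemma~\ref{lem:surj}, given $x$ modulo $V^n$, the $n$-th condition holds with probability $|Q_{n+1}|^{-1}$. The good lifts thus have measure $\prod_{n\ge2}|Q_n|^{-1}$, and $\nu=|Q_1|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:min}, the left side is the number of $M\in\cX(Y)$ of colength $n$. Sort them by their flags and apply Proposition~\ref{prop:count}.
\end{proof}

\begin{rem}
For $d=3$, let $A$ be the number of planes in $E$ that are not $\tau$-stable, and $A'$ the number of lines that generate $E$ under $\tau$. The masses in Theorem~\ref{thm:D} for $n=0,1,2,3$ are $1$, $A$, $A'$ and $qA'$.
\end{rem}

\subsection{Averaging over Frobenius elements}\label{sec:avg}
We return to the notation of Section~\ref{sec:forms}, and put
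\[ n_\lambda=\int_{G_a}|\cX_\lambda^\pi|\,d\pi. \]

\begin{prop}\label{prop:avg}\
\begin{enumerate}
\item The number $|\cX^\pi_\lambda|$ depends only on the $G$-conjugacy class of the coset $\pi U_1$.
\item The number of $G$-orbits in $\cX_\lambda$ meeting $\bigcup_{\pi\in G_a}\cX^\pi$ is $n_\lambda$.
\item We have $n_\lambda\le2^d\,q^{(d^2-\|\lambda\|^2)/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Conjugation by $g\in G$ carries $\cX^\pi_\lambda$ to $g\cX^\pi_\lambda$. The action of $\varphi_\pi$ on $E$ depends only on $\pi U_1$, and it determines $|\cX^\pi_\lambda|$ by Proposition~\ref{prop:count}.

(2) Let $O$ be such an orbit. For each $M\in O$, the set of $\pi$ with $F^aM=\pi M$ is nonempty. It is a coset of the stabilizer of $M$, so it has measure $1/|O|$. Hence $O$ contributes $1$ to the integral. The other orbits contribute $0$.

(3) As $\pi$ varies, $\varphi_\pi$ is equidistributed among the $\F_q$-structures on $(E,\tau)$. By Lang's theorem, every $d$-dimensional $\F_q$-space with a $\sigma^2$-linear automorphism is a form of $(E,\tau)$. So the average number of admissible flags of type $\lambda$ equals $\sum1/|\Aut|$, taken over the isomorphism classes of triples (space, automorphism, admissible flag of type $\lambda$) over $\F_q$. Now fix the space and the flag, with stabilizer $P\subset\GL_d(\F_q)$. At most $q^{d^2-b(\lambda)}$ semilinear maps send each $M_i$ into $M_{i+1}$. Thus the sum is at most $q^{d^2-b(\lambda)}/|P|$, and $|P|\ge2^{-d}q^{(d^2+\|\lambda\|^2)/2}$. Multiplying by $q^{b(\lambda)}$ gives the bound.
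\end{proof}

\section{Supersingular abelian varieties over large finite fields}\label{sec:field}

In this section $p$ and $d\ge2$ are fixed, and implied constants depend only on them. Put $\delta=d(d-1)/2$ and $\mathbf1=(1,\dots,1)$.

\subsection{Lattices of $a$-number one}
Call $v\in\Lambda$ \emph{cyclic} if $v,\tau v,\dots,\tau^{d-1}v$ reduce to a basis of $E$. This lift is good, in the sense of the proof of Proposition~\ref{prop:count}, for the complete flag that it defines; the description of $M(x)$ given there is valid over $k$ as well. So the Dieudonn\'e module $M_v$ generated by $v$ lies in $\cX_{\mathbf1}$. Comparing colengths, we see that any $M\in\cX_{\mathbf1}$ equals $M_v$ for every $v\in M\setminus V\Lambda$. In particular $M_v$ depends only on $v$ modulo $V^d\Lambda$.

The $a$-number $\dim M/(FM+VM)$ is one exactly when $M$ has a single generator. For $M\in\cX$ such a generator is cyclic. Hence $\cX_{\mathbf1}$ is the set of lattices of $a$-number one in $\cX$.

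\begin{lem}\label{lem:generic}
Uniformly in $a$ and $\pi\in G_a$:
\begin{enumerate}
\item $|\cX^\pi_{\mathbf1}|=q^\delta+O(q^{\delta-1})$, and $|\cX^\pi_\lambda|=O(q^{\delta-1})$ for $\lambda\ne\mathbf1$;
\item an element $u\in G$ acting nontrivially on $\cX_{\mathbf1}$ fixes $O(q^{\delta-1})$ members of $\cX^\pi_{\mathbf1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are $O(1)$ $\tau$-stable subspaces of $E$, so $q^{d-1}+O(q^{d-2})$ of the $\F_q$-rational lines generate $E$. Each lies in a unique admissible complete flag, and $b(\mathbf1)=\delta-d+1$. For $\lambda\neq\mathbf1$ we have $\|\lambda\|^2\ge d+2$. Proposition~\ref{prop:avg} then gives $|\cX^\pi_\lambda|\le[G:U_1]\,n_\lambda=O(q^{\delta-1})$.

(2) Fix a lift of a basis of $E$, and use the digits $v^{(0)},\dots,v^{(d-1)}\in k^d$ as coordinates on $\Lambda/V^d\Lambda$. Addition, multiplication by Teichm\"uller lifts, $\tau$ and $u$ are given by polynomials in $p$-power roots of the coordinates. Hence the digits of $uv$ with respect to the lift $(\tau^sv)_s$ have $p$-power powers that are regular functions on the open set of cyclic $v$. The relation $uM_v=M_v$ is equivalent to $uv\in M_v$, that is, to the vanishing of some of these functions. It fails for some $v$ by hypothesis. So it implies $P_u(v)=0$ for a nonzero polynomial $P_u$ depending only on $uU_d$. In particular $\deg P_u=O(1)$.

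Let $v$ be uniformly distributed in $\Lambda_\pi/V^d\Lambda_\pi$. Given the lower digits, $v^{(n)}$ is uniform in a coset of an $\F_q$-form of $k^d$. A nonzero polynomial of degree $D$ vanishes on a proportion at most $D/q$ of such a coset. By induction on the number of digits, $P_u(v)=0$ has probability $O(1/q)$. A proportion $1-O(1/q)$ of the $v$ are cyclic, and every member of $\cX^\pi_{\mathbf1}$ arises from the same number of them. This proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Let $Y\in\Sp_d(\F_q)$ have Frobenius endomorphism $\pi$. The group $\Aut(Y)$ acts on $\cX_{\mathbf1}$ through a group of order $w(Y)\le[G:U_d]$. By Lemma~\ref{lem:generic}, all but $O(q^{\delta-1})$ members of $\cX^\pi$ lie in $\cX_{\mathbf1}$ and have an orbit of size $w(Y)$. Therefore
\[ |\cX(Y)/\Aut(Y)|=q^\delta/w(Y)+O(q^{\delta-1}). \]

Let $E_0$ be an elliptic curve over $\F_p$ whose Frobenius endomorphism satisfies $\pi_0^2=-p$, and take $Y_0=E_0^d\otimes k$. By \cite[Section 6.3]{XYY}, the set $\Sp_d(\F_q)$ is identified with a cohomology set with coefficients in $\Aut(Y_0)$ that depends only on the parity of $a$. The variety attached to a cocycle element $x$ has Frobenius endomorphism $x\pi_0^a$. Its automorphism group is the centralizer of $x\pi_0^a$ in $\Aut(Y_0)$, which also depends only on the parity of $a$. So $|\Sp_d(\F_q)|=O(1)$, and $\kappa$ depends only on $p$, $d$ and the parity. Summing over $Y$ and using Lemma~\ref{lem:min} finishes the proof. \qed

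\begin{rem}
For $d=2$ we have $\cX_{\mathbf1}=\mathbb P^1(k)\setminus\mathbb P^1(\F_{p^2})$, and $w(Y)$ is the order of the image of $\Aut(Y)$ in $\PGL_2(\F_{p^2})$.
\end{rem}

\section{Supersingular abelian varieties of large dimension}\label{sec:dim}

From now on $q$ is fixed and $d\ge2$. The letter $C$ and the implied constants depend only on $q$.

\subsection{The lower bound}\label{sec:lower}
With $E_0$ as above, let $Y$ be the Weil restriction of $E_0\otimes\F_{q^d}$ to $\F_q$. It is superspecial of dimension $d$. Let $\pi\in G_a$ be its Frobenius endomorphism, and put $\varphi=\varphi_\pi$. The space $E_\pi=\Lambda_\pi/V\Lambda_\pi$ is $\F_{q^d}$, with $\tau=-\sigma^2$. By the normal basis theorem for $\F_{q^d}/\F_p$, it is generated under $\tau$ by two vectors. So it has a basis made of at most two strings $v,\tau v,\tau^2v,\dots$.

\begin{lem}\label{lem:cent}
For $h\ge1$, conjugation by $\varphi$ fixes at most $q^{2dh}$ elements of $G/U_h$. Each $G$-orbit contains at most $q^{2dh}$ lattices $M\in\cX^\pi$ with $V^h\Lambda\subset M$.
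\end{lem}

\begin{proof}
An element $g\in U_n/U_{n+1}$ is determined by the $\sigma^n$-linear map induced on $E$ by $V^{-n}(g-1)$, or by $g$ itself if $n=0$. This map commutes with $\tau$. If $g$ is fixed by $\varphi$, the map preserves $E_\pi$, and is determined by the images of the two generators. So each of the $h$ layers of $G/U_h$ has at most $q^{2d}$ fixed elements.

For the second statement, let $A\subset G/U_h$ be the stabilizer of such a lattice $M$. Then $gM\in\cX^\pi$ if and only if $g^{-1}\varphi g\varphi^{-1}\in A$. Each value of this expression is taken by at most $q^{2dh}$ elements $g\in G/U_h$. Thus at most $|A|\,q^{2dh}$ elements $g$ qualify, and they give at most $q^{2dh}$ lattices.
\end{proof}

For a subspace $M_0\subset E_\pi$ generating $E_\pi$ under $\tau$, the spaces $M_i=M_0+\dots+\tau^iM_0$ form an admissible flag. All its $\lambda_i$ are at most $\lambda_0$, so
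\begin{equation}\label{eq:b}
b(\lambda)=\frac{d^2-\|\lambda\|^2}2-\sum_i\lambda_i\lambda_{i+1}\ge\frac{d^2}2-\frac32\lambda_0d .
\end{equation}
Cut the two strings into at most $d/h+2$ pieces of length at most $h=\lceil\sqrt d\,\rceil$, and let $M_0$ be spanned by the first vectors of the pieces. Then $\lambda_0\le\sqrt d+2$ and $M_{h-1}=E_\pi$. Proposition~\ref{prop:count} gives $q^{b(\lambda)}$ lattices in $\cX(Y)$ containing $V^h\Lambda$. Each defines a variety over $\F_q$, and lattices in different $G$-orbits define varieties that are not isomorphic over $k$. By Lemma~\ref{lem:cent} and \eqref{eq:b},
\begin{equation}\label{eq:lower}
|\cD_d(q)|\ge q^{\,b(\lambda)-2dh}\ge q^{\,d^2/2-\frac72d^{3/2}-5d}.
\end{equation}

\subsection{The upper bound}
Let $P\in\Z[t]$ be monic of degree $2d$, with roots of the form $\sqrt q\,\zeta$ for roots of unity $\zeta$. Let $\Omega_P$ be the set of semisimple $\pi\in G_a$ whose characteristic polynomial on $N$ is $P$. The following estimate is proved in Section~\ref{sec:arith}.

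\begin{prop}\label{prop:key}
The number of $G$-orbits in $\cX_\lambda$ meeting $\bigcup_{\pi\in\Omega_P}\cX^\pi$ is at most
\[ n_\lambda\,p^{\,C\|\lambda\|^2-\frac12\deg\lambda}. \]
\end{prop}

Let $\cD_\lambda\subset\cD_d(q)$ be the set of classes whose lattice has type $\lambda$.

\begin{prop}\label{prop:type}
There is an $\varepsilon=\varepsilon(q)>0$ such that
\[ |\cD_\lambda|\le q^{\,d^2/2-\varepsilon(\|\lambda\|^2+\deg\lambda)+O(d\log d)}. \]
\end{prop}

\begin{proof}
A root of unity $\zeta$ occurring in a polynomial $P$ as above has degree at most $4d$, hence order at most $32d^2$. So there are $q^{O(d\log d)}$ such polynomials. A member of $\cD_\lambda$ is represented by a lattice in $\cX_\lambda^\pi$ with $\pi\in\Omega_P$ for some $P$. Lemma~\ref{lem:sa}, Proposition~\ref{prop:key} and Proposition~\ref{prop:avg}(3) give
\[ |\cD_\lambda|\le q^{\,d^2/2+O(d\log d)}\,p^{\,C\|\lambda\|^2-\frac12\deg\lambda}. \]
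Lemma~\ref{lem:sa} and Proposition~\ref{prop:avg}(2),(3) give a second bound,
\[ |\cD_\lambda|\le q^{\,d^2/2+O(d)}\,p^{-\frac12\|\lambda\|^2}. \]
Take the geometric mean, with weight $1/(4C+2)$ on the first.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The lower bound in (1) follows from \eqref{eq:lower}. For the upper bound, sum Proposition~\ref{prop:type} over the $2^{d-1}$ types and use \eqref{eq:trade}.

If $T=T(q)\ge1$ is large enough, then by Proposition~\ref{prop:type} and \eqref{eq:lower} the types with $\|\lambda\|^2+\deg\lambda>Td^{3/2}$ account for a proportion $o(1)$ of $\cD_d(q)$. Let $M$ have one of the remaining types. By \eqref{eq:trade},
\[ \frac{d^{3/2}}{8T}-\frac d2\le\deg\lambda\le Td^{3/2}, \]
which is the assertion on the minimal isogeny.

Let $r$ be the $a$-number of $M$, and $\mathfrak m$ the ideal $(F,V)$ of the Dieudonn\'e ring. The space $\mathfrak m^nM/\mathfrak m^{n+1}M$ has dimension at most $(n+1)r$, and $\mathfrak m^iM\subset V^i\Lambda$. Hence
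\[ \frac{i(i+1)}2\,r\ge\len M/(M\cap V^i\Lambda)=\sum_{j<i}c_j\ge id-\deg\lambda. \]
For $i=\lceil2T\sqrt d\,\rceil$ this gives $r\ge d/(i+1)\ge\sqrt d/(4T)$. \qed

\subsection{Proof of Corollary~\ref{cor:B}}
Let $Y$, $\pi$ and $\varphi$ be as in Section~\ref{sec:lower}. Since $Y$ is defined over $\F_q$, the map $\varphi$ normalizes $\Gamma$, and $\cF_d(q)$ is the set of $\varphi$-stable $\Gamma$-orbits in $\cX$. We have $g\varphi=\varphi_{\pi g^{-1}}$ for $g\in G$. So Lemma~\ref{lem:sa} and Proposition~\ref{prop:avg} give $|\cF_d(q)|\le4d\sum_\lambda n_\lambda\le q^{d^2/2+O(d)}$.

The argument for Proposition~\ref{prop:avg}(2) also shows that
\[ |\cF_d(q)|=\int_\Gamma\bigl|\{M\in\cX:g\varphi M=M\}\bigr|\,dg . \]
The $g\in\Gamma$ for which $g\varphi$ is $\Gamma$-conjugate to $\varphi$ modulo $U_1$ have measure at least $q^{-2d}$, by Lemma~\ref{lem:cent} with $h=1$. For these $g$ the integrand equals $|\cX^\pi|$, by Proposition~\ref{prop:avg}(1). Taking $\lambda_0\le2$ in \eqref{eq:b}, we get $|\cX^\pi|\ge q^{d^2/2-3d}$. Thus $|\cF_d(q)|\ge q^{d^2/2-5d}$. The second assertion follows from Theorem~\ref{thm:A}. \qed

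\section{Arithmetic results}\label{sec:arith}

It remains to prove Proposition~\ref{prop:key}. We bound the total number of lattices attached to $\Omega_P$, and then show that the centralizer of $\pi$ has large orbits on them. The polynomial $P$ may have repeated roots, and the orders of the roots of unity may be divisible by $p$.

Let $m(\zeta)$ be the multiplicity of $\sqrt q\,\zeta$ as a root of $P$, and let $m=\max_\zeta m(\zeta)$. With the valuation normalized by $v_p(p)=1$, put
\begin{gather*}
e=\sum_\zeta m(\zeta)^2,\qquad
\Delta=\sum_{\zeta\ne\zeta'}m(\zeta)m(\zeta')\,v_p(1-\zeta/\zeta'),\\
g_r=\sum_{m(\zeta)\ge r}m(\zeta),\qquad
\ell_r=\sum_{i\ge a-1}\Bigl(\frac{g_r}2-c_i\Bigr)_+\qquad(1\le r\le m),
\end{gather*}
where the $c_i$ belong to the type $\lambda$. Note that $g_1=2d$, $g_r\ge r$ and $\sum_rg_r=e$.

For $\pi\in\Omega_P$ let $\cZ=\cZ_\pi$ be the centralizer of $\pi$ in $\fO$. It is a direct summand of the $\Z_p$-module $\fO$, of rank $e$. The determinant of $1-\Ad\pi$ on $\fO/\cZ$ has valuation $\Delta$.

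\subsection{Conjugacy classes with a given Weil polynomial}

\begin{lem}\label{lem:tube}
We have $\sum_\pi|\cX^\pi_\lambda|\le p^{2e+\Delta}\,n_\lambda$, where $\pi$ runs through representatives of the $G$-conjugacy classes in $\Omega_P$.
\end{lem}

\begin{proof}
We use the computation underlying the Weyl integration formula. Consider
\[ \Phi_\pi:G\times^{\cZ^\times}(1+p^2\cZ)\longrightarrow G_a,\qquad(g,z)\longmapsto g\pi zg^{-1}. \]
Choose an even $n>0$ with $\pi^n=q^{n/2}$ for all $\pi\in\Omega_P$. The $n$-th power map is injective on $1+p^2\fO$. So $g\pi zg^{-1}$ determines $gzg^{-1}$, and hence $g\pi g^{-1}$. It follows that each $\Phi_\pi$ is injective, and that non-conjugate elements $\pi$ give disjoint images.

Normalize measures by the lattices $\fO$, $\cZ$ and $\fO/\cZ$. Up to a unit, the Jacobian of $\Phi_\pi$ at $(g,z)$ is the determinant of $1-\Ad(\pi z)$ on $\fO/\cZ$. It has valuation $\Delta$, because $z\equiv1\bmod p^2$ while $v_p(1-\zeta/\zeta')\le1$. The image of $\Phi_\pi$ therefore occupies a proportion
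\[ p^{-\Delta}\,\vol(1+p^2\cZ)/\vol(\cZ^\times)\ge p^{-\Delta-2e} \]
of $G_a$. On this image the integrand of $n_\lambda$ equals $|\cX^\pi_\lambda|$, by Proposition~\ref{prop:avg}(1).
\end{proof}

\subsection{The index of an endomorphism ring}
Fix $\pi\in\Omega_P$ and $M\in\cX^\pi_\lambda$. Put $\gamma=\pi^2/q$, an element of $G$ of finite order.

\begin{lem}\label{lem:mult}
We have $V^{a-1}\Lambda\subset\sum_n\gamma^nM$, and $m\le2a\lambda_0$.
\end{lem}

\begin{proof}
From $F^aM=\pi M$ we get $\tau^aM=\gamma M$. So $M'=\sum_n\gamma^nM$ is a Dieudonn\'e lattice with $\Lambda=\sum_{0\le i<a}\tau^iM'$. As $V^{a-1}\tau^i=V^{a-1-i}F^i$, the first claim follows.

Similarly $E$ is generated over $k[\gamma]$ by $\sum_{0\le i<a}\tau^iM_0$, hence by $a\lambda_0$ elements. Since $V^2\Lambda=p\Lambda$, the $W[\gamma]$-module $\Lambda$ is generated by $2a\lambda_0$ elements. This bounds the multiplicities of the eigenvalues of $\gamma$, and so those of $\pi$.
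\end{proof}

\begin{lem}\label{lem:orbit}
The $\cZ^\times$-orbit of $M$ has at least $16^{-d}\,p^{\,\sum_r\ell_r-e-\Delta}$ elements.
\end{lem}

\begin{proof}
Put $\cE=\{x\in\cZ:xM\subset M\}$, so that the orbit has $[\cZ^\times:\cE^\times]$ elements. The semisimple quotient of $\cZ$ is a product of at most $2d$ matrix rings over finite fields, and in each of them the units have density at least $1/4$. Hence $[\cZ^\times:\cE^\times]\ge16^{-d}[\cZ:\cE]$. We bound $[\cZ:\cE]$ after tensoring with $W$, which we indicate by a subscript.

Write $L[\pi]=\prod_jL_j$ with fields $L_j$, and let $O_j\subset L_j$ be the rings of integers. Correspondingly $N=\bigoplus_jN_j$, where $N_j$ has some dimension $m_j$ over $L_j$, and $\cZ\otimes L=\prod_j\Mat_{m_j}(L_j)$. The maximal orders of this algebra are conjugate, so they have equal volume. It suffices to find maximal orders $\cO'\supset\cZ_W$ and $\cO\supset\cE_W$ with
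\begin{equation}\label{eq:two}
\len_W(\cO'/\cZ_W)\le e+\Delta,\qquad\len_W(\cO/\cE_W)\ge\sum_r\ell_r .
\end{equation}

For the first inequality, use the form $\tr_N(xy)$. The dual of $\fO$ lies in $p^{-1}\fO$. Let $\mathrm{pr}$ be the orthogonal projection onto $\cZ\otimes\Q_p$; it kills $(1-\Ad\pi)\fO$. Then
\[ [\mathrm{pr}(\fO):\cZ]\le[\fO:\cZ+(1-\Ad\pi)\fO]=p^\Delta. \]
As $\cZ$ is a direct summand of $\fO$, its dual $\cZ^\vee$ is the projection of the dual of $\fO$. Thus $[\cZ^\vee:\cZ]\le p^{e+\Delta}$. Any order containing $\cZ_W$ lies in $\cZ^\vee_W$, which proves the first inequality.

For the second, let $\widetilde M_j$ be the $O_j$-span of the projection of $M$ to $N_j$. Put $\widetilde M=\bigoplus_j\widetilde M_j$ and $\cO=\prod_j\End_{O_j}(\widetilde M_j)$. Then $\cE_W\subset\cO$. Also $\widetilde M$ is stable under $\gamma$, so it contains $V^{a-1}\Lambda$ by Lemma~\ref{lem:mult}. Each $O_j$ has the infinite residue field $k$. We can therefore choose $v_1,\dots,v_m\in M$ such that, for every $j$, the projections of $v_1,\dots,v_{m_j}$ form an $O_j$-basis of $\widetilde M_j$. Put
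\[ \cO_r=\{x\in\cO:xv_1=\dots=xv_{r-1}=0\},\qquad N^{(r)}=\bigoplus_{m_j\ge r}N_j . \]
The map $x\mapsto xv_r$ identifies $\cO_r/\cO_{r+1}$ with $\widetilde M\cap N^{(r)}$, and sends $\cE_W\cap\cO_r$ into $M\cap N^{(r)}$. Hence
\[ \len(\cO/\cE_W)\ge\sum_r\len\frac{\widetilde M\cap N^{(r)}}{M\cap N^{(r)}}
\ge\sum_r\len\frac{V^{a-1}\Lambda\cap N^{(r)}}{V^{a-1}\Lambda\cap M\cap N^{(r)}} . \]
The space $N^{(r)}$ has dimension $g_r$. It is the kernel of a polynomial in $\pi$ with rational coefficients, so it is stable under $F$ and $V$. Thus $\Lambda\cap N^{(r)}$ is superspecial, and the graded pieces of its $V$-adic filtration have dimension $g_r/2$. The $i$-th graded piece of $M\cap N^{(r)}$ embeds in $M_i$. So the $r$-th term is at least $\ell_r$, and \eqref{eq:two} is proved.
\end{proof}

\subsection{Repeated roots}
The losses $e$ and $\Delta$ in the two preceding estimates are large when $P$ has roots of high multiplicity. The next lemma shows that the terms $\ell_r$ make up for them.

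\begin{lem}\label{lem:ineq}
If $m\le2a\lambda_0$, then $3e+2\Delta\le\frac12\sum_r\ell_r+C\|\lambda\|^2$.
\end{lem}

\begin{proof}
Let $\phi$ be Euler's function. For a root of unity $\xi\neq1$, the valuation $v_p(1-\xi)$ is $1/\phi(p^s)$ if $\xi$ has order $p^s$, and zero otherwise. So for any set $S$ of roots of unity and any $\zeta'$,
\[ \sum_{\zeta\in S,\ \zeta\ne\zeta'}v_p(1-\zeta/\zeta')\le\sum_{s\ge1}\min\Bigl(1,\frac{|S|}{\phi(p^s)}\Bigr)\le C|S|^{1/4}. \]
The set $S_r=\{\zeta:m(\zeta)\ge r\}$ has at most $g_r/r$ elements. In the sum defining $\Delta$ we may restrict to $m(\zeta)\le m(\zeta')$ at the cost of a factor $2$. Writing $m(\zeta)$ as the number of $r$ with $\zeta\in S_r$, we obtain
\[ \Delta\le2\sum_r\sum_{\zeta'\in S_r}m(\zeta')\sum_{\zeta\in S_r,\ \zeta\ne\zeta'}v_p(1-\zeta/\zeta')\le C\sum_rg_r^{5/4}r^{-1/4}. \]
By \eqref{eq:cs} we have $\ell_r\ge g_r^3/(64\|\lambda\|^2)-ag_r/4$. Since $e=\sum_rg_r$ and $g_r\le g_r^{5/4}r^{-1/4}$, it follows that
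\[ 3e+2\Delta-\frac12\sum_r\ell_r\le\sum_{r\le m}\Bigl(Cg_r^{5/4}r^{-1/4}-\frac{g_r^3}{128\|\lambda\|^2}\Bigr). \]
Maximizing each term over $g_r>0$ bounds the right side by
\[ C\|\lambda\|^{10/7}\sum_{r\le m}r^{-3/7}\le C\|\lambda\|^{10/7}m^{4/7}. \]
Finally $m\le2a\|\lambda\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume that $\cX^\pi_\lambda$ is nonempty for some $\pi\in\Omega_P$. Then $m\le2a\lambda_0$ by Lemma~\ref{lem:mult}. The number to be bounded is at most $\sum_\pi|\cX^\pi_\lambda/\cZ_\pi^\times|$, summed over the conjugacy classes in $\Omega_P$. By Lemmas~\ref{lem:tube}, \ref{lem:orbit} and \ref{lem:ineq}, this is at most
\[ 16^d\,p^{\,3e+2\Delta-\sum_r\ell_r}\,n_\lambda\le16^d\,p^{\,C\|\lambda\|^2-\ell_1/2}\,n_\lambda . \]
As $\ell_1\ge\deg\lambda-ad$ and $d\le\|\lambda\|^2$, the proposition follows after enlarging $C$.
\end{proof}

\end{document}
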